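# A Lower Bound on Atmospheric Neutrinos from Charm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the forward charm cross sections measured by LHCb bound the prompt atmospheric neutrino flux from below. The bound needs no charm mass, renormalization scale or parametrization of the small-$x$ gluon. It holds for every target whose cross section grows no faster than a given power of the energy. At leading order in the projectile, and for the broken power law cosmic ray flux, we find $E^3\phi_\nu\ge(3.4\text{–}9.5)\cdot10^{-5}$ GeV$^2$/(cm$^2$ s sr) between $2.4\cdot10^5$ and $10^6$ GeV. The range reflects the allowed growth and the factorization scale. Charm then dominates the vertical $\nu_e$ flux by $(1\text{–}3)\cdot10^5$ GeV at the latest.

## INTRODUCTION

At high energies, prompt leptons from charm decays are expected to overtake the conventional atmospheric leptons from $\pi$ and $K$ decays. Pasquali, Reno and Sarcevic [1] placed the crossover near $10^5$ GeV with next-to-leading order (NLO) QCD, and identified the small-$x$ gluon as a main uncertainty. The prompt neutrino flux is a background for neutrino astronomy, but it has not been observed. The latest IceCube fit is within one standard deviation of zero [2].

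Later calculations use the dipole picture [3] or NLO QCD with modern parton distributions [4,5]. The closest work to ours is that of Garzelli, Rubesh Rajan and Taels [6], who normalize a leading order color glass condensate calculation to LHCb data. Each of these calculations adopts a description of the target and varies its parameters. The resulting bands do not say how small the flux could be with a different target. The data do not answer this directly, because the most important rapidities lie beyond the LHCb acceptance [7].

Here we derive an inequality between the flux and the measured cross section which holds for a whole class of targets at once. We separate the projectile partons from the production process, as Ostapchenko, Garzelli and Sigl [8] did, and normalize to LHCb, as in Ref. [6]. The new step is to eliminate the production cross section, using the fact that the quark and antiquark share the energy of the pair. To our knowledge, no such lower bound has been given before.

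## Lepton Flux Bound Calculation

We use the primary nucleon flux of Ref. [1]. In GeV, cm, s and sr units it is $\phi_p=1.7E^{-2.7}$ below $E_0=5\cdot10^6$ GeV and $174E^{-3}$ above. We work in the usual low energy limit of the cascade equations [9], in which every charmed hadron decays. The neglected reinteractions amount to about 5% at a neutrino energy of $10^6$ GeV, and less below. Particles and antiparticles are summed throughout.

Let $\Psi(E)$ be the spectrum of nucleon–air collisions, summed over depth. Integrating the nucleon cascade equation through a thick atmosphere gives

$$\Psi(E)=\phi_p(E)+\int_E^\infty dE'\,\Psi(E')\,\frac{dn_{NN}(E',E)}{dE}.\tag{1}$$

For the leading nucleon distribution $1.51(1-x)^{0.51}$ of Ref. [4], the integral operator maps $\phi_p$ to at least $\langle x^2\rangle\phi_p=0.227\,\phi_p$. We round this down to 0.2. Iterating Eq. (1) then gives $\Psi\ge\phi_p/0.8$.

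Let $S(x,E)=E\,d\sigma/dE$ be the cross section per target nucleon for a $D^0$ of energy $E$ from a nucleon of energy $E/x$. The $D^0$ production rate per unit $\ln E$, denoted $q(E)$, is given by

$$E^2q(E)=\int_0^1dx\,x\,\tau(E/x)\,S(x,E),\qquad \tau(E)=\frac{A\,E^3\Psi(E)}{\sigma_{pA}(E)},\tag{2}$$

with $A=14.5$. Here $\sigma_{pA}$ is evaluated at the nucleon energy. The $Z$-moment of Ref. [1] evaluates it at the hadron energy, which raises the result and is unsuitable for a lower bound.

We make three assumptions about charm production.

(i) The cross section factorizes on the projectile side, with momentum densities $F_a(x)=xf_a(x,M)\ge0$ at factorization scale $M$. A parton $a$ of energy $k$ gives a fraction $\eta$ of its energy to a $c\bar c$ pair, and one member takes a fraction $z$ of the pair energy. The cross section $w_a(k,\eta,z)$ is non-negative. It counts both members, so it is symmetric under $z\to1-z$.

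(ii) The hadron takes a fraction $\xi$ of the quark or antiquark energy, with a fixed normalized distribution $D(\xi)$ of mean $\bar\xi$. The fragmentation fraction is included in $w_a$.

(iii) At fixed $\eta$ and $z$, $w_a$ does not decrease with $k$, and $w_a/k^\lambda$ does not increase. We will use $\lambda=1/2$ and $\lambda=1$.

The function $w_a$ is otherwise arbitrary. It contains the coupling, the charm mass, the target gluon, saturation and nuclear effects. The choice $\lambda=1/2$ admits target gluons from flat $xg$ to $xg\sim x^{-1/2}$, the steepest case in Ref. [1]. As usual at high energy, we disregard the endpoints $z(1-z)\lesssim10^{-3}$, where the target parton is not at small $x$.

Write $\zeta=\eta z\xi$ and $d\Gamma=d\eta\,dz\,d\xi\,D(\xi)$. With $F_a(x)=0$ for $x>1$,

$$S(x,E)=\sum_a\int d\Gamma\,F_a(x/\zeta)\,w_a(E/\zeta,\eta,z).\tag{3}$$

Inserting this in Eq. (2) and setting $x=\zeta x'$ gives

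$$E^2q(E)=\sum_a\int d\Gamma\,\zeta^2L_a(E/\zeta)\,w_a(E/\zeta,\eta,z),\qquad L_a(k)=\int_0^1dx'\,x'F_a(x')\,\tau(k/x').\tag{4}$$

At equal hadron energy in the target frame, the collider and the atmosphere thus probe the same $w_a$ with different weights.

Let $C_a=\max_{x'}x'^\lambda F_a(x')$. Let $\Phi_a\ge0$ be any convex nondecreasing function on $[0,1]$ such that $\Phi_a(\zeta)\le\zeta^{2-\lambda}L_a(E/\zeta)$ for $x\le\zeta\le1$. Our main result is

$$E^2q(E)\ \ge\ x^\lambda S(x,E)\ \min_a\frac{\Phi_a(\bar\eta_a\bar\xi/2)}{C_a},\tag{5}$$

where $\bar\eta_a$ is the mean of $\eta$ in the positive measure

$$d\nu_a=d\Gamma\,V_a,\qquad V_a=\theta(\zeta-x)\,\zeta^\lambda\,w_a(E/\zeta,\eta,z).$$

To prove Eq. (5), let $|\nu_a|$ be the total weight of this measure, and let $S_a$ and $q_a$ be the contributions of parton $a$. The inequality $F_a(x/\zeta)\le C_a(\zeta/x)^\lambda$ in Eq. (3), and Jensen's inequality in Eq. (4), give

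$$x^\lambda S_a\le C_a|\nu_a|,\qquad E^2q_a\ge\int d\nu_a\,\Phi_a(\zeta)\ge|\nu_a|\,\Phi_a(\langle\zeta\rangle_{\nu_a}).\tag{6}$$

It remains to bound $\langle\zeta\rangle_{\nu_a}$. Fix $\eta$ and the unordered pair $\{z,1-z\}$. Denote by $\langle\cdot\rangle_0$ the average over the two members, with equal weights, and over $D(\xi)$. Their shares add up to one, so $\langle\zeta\rangle_0=\eta\bar\xi/2$.

By the symmetry of $w_a$, the weight $V_a$ is the same function of $\zeta$ for both members. By (iii), this function is nondecreasing. Therefore

$$\Big\langle\big(\zeta-\tfrac12\eta\bar\xi\big)V_a(\zeta)\Big\rangle_0=\Big\langle\big(\zeta-\tfrac12\eta\bar\xi\big)\big[V_a(\zeta)-V_a(\tfrac12\eta\bar\xi)\big]\Big\rangle_0\ge0,\tag{7}$$

which is Chebyshev's inequality. Integration over $\eta$ and the unordered pairs gives $\langle\zeta\rangle_{\nu_a}\ge\bar\eta_a\bar\xi/2$. Using this in Eq. (6) and summing over $a$ proves Eq. (5).

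The production mechanism survives in Eq. (5) only through $\bar\eta_a$. At leading order in the projectile, the process is $g+\text{target}\to c\bar c$ and $\eta=1$. This is true in collinear gluon fusion, and for any number of eikonal scatterings in the target, as in Ref. [6]. Then

$$E^2q(E)\ge x^\lambda S(x,E)\,\frac{\Phi_g(\zeta_0)}{C_g},\qquad\zeta_0=\bar\xi/2,\tag{8}$$

and $w_g$ has dropped out. Our numerical results use Eq. (8). We set $\zeta_0=0.345$, since fits to Belle data give $\bar\xi=0.69$, 0.70 and 0.75 for $D^0$, $D^+$ and $D_s$ [6].

For the projectile we take the central CT18 gluon [10] at its input scale, $M=1.3$ GeV. With its polynomial expanded, it reads

$$F_g=2.690\,x^{0.531}(1-x)^{3.148}\left(10.345-39.015\,x^{1/2}+51.057\,x-21.387\,x^{3/2}\right).\tag{9}$$

The moments $m_n=\int dx\,x^{n-1}F_g$ are sums of beta functions: $m_1=0.385$, $m_2=0.066$ and $m_3=0.021$. The maximum of $x^{1/2}F_g$ is below 0.45 and lies near $x=0.08$. That of $xF_g$ is below 0.147 and lies near $x=0.14$.

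For $\lambda=1/2$, Eq. (8) is close to optimal. Take a power law $\tau$ for which $\Phi_g=\zeta^{3/2}L_g(E/\zeta)$ is admissible. An energy-independent $w_g$ concentrated at $z=1/2$, with $\xi=\bar\xi$, obeys (i)–(iii). It exceeds the bound by the factor $C_g/[x_g^{1/2}F_g(x_g)]$, where $x_g=x/\zeta_0$. At the value $x=0.02$ used below, $F_g(x_g)=1.77$ and this factor is less than 1.06.

We also cover all scales up to $M=2.6$ GeV, the default of Ref. [1], using leading order three-flavor evolution. Its kernels are positive [11]. With $\alpha_s(1.3\text{ GeV})=0.38$, the evolution variable is $t=\frac29\ln[\alpha_s(1.3\text{ GeV})/\alpha_s(M)]\le0.071$.

In $L_g$ we keep only the gluons descended from Eq. (9). For these, $m_1$ and $m_3/m_2$ cannot increase, and $m_2\ge0.066\,e^{-26t/5}\ge0.045$.

In $C_g$ we must keep all gluons. For $\lambda=1$, the maximum of a convolution is at most the input maximum times the momentum integral of the kernel. Taking 0.30 as an upper value for $x^2$ times the input quark singlet density, we have

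$$C_g\le0.147\,\frac{16+9e^{-25t/9}}{25}+0.30\,\frac{16\,(1-e^{-25t/9})}{25}\le0.172.\tag{10}$$

To construct $\Phi_g$ we use $\sigma_{pA}=(290-8.7\ln E+1.14\ln^2E)$ mb [12], which equals 427 mb at $E_0$. Its logarithmic slope exceeds 0.05 between $10^5$ GeV and $E_0$, and never exceeds $\delta=0.065$. With $v=E_0/E$ and $E\ge10^5$ GeV, it follows that

$$\tau(E)\ge\tau_0\min(v^{-1/4},v^{\delta})\ge\tau_0\,(1+v)^{-1/4}(1+1/v)^{-\delta},$$

where $\tau_0=7.38\cdot10^{-3}$ GeV$^2$/(cm$^2$ s sr $\mu$b). We average this with the weight $x'F_g/m_2$. The convexity of the exponential and the concavity of the logarithm give

$$L_g(k)\ge\tau_0m_2\,\omega(k),\qquad\omega(k)=(1+k_1/k)^{-1/4}(1+k/k_2)^{-\delta},\tag{11}$$

for any $k_1\ge E_0m_3/m_2$ and $k_2\le E_0m_2/m_1$. The values $k_1=1.7\cdot10^6$ GeV and $k_2=5.8\cdot10^5$ GeV serve for all our scales.

For $\lambda=1/2$ we choose $\Phi_g=\tau_0m_2\,\zeta^{3/2}\omega(E/\zeta)$. Its logarithmic slope $p$ obeys $p\ge5/4$ and $dp/d\ln\zeta\ge-(1/4+\delta)/4$. Hence $\Phi_g$ is increasing, and it is convex because

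$$\zeta^2\Phi_g''/\Phi_g=p(p-1)+dp/d\ln\zeta>0.$$

For $\lambda=1$ we choose $\Phi_g=\tau_0m_2\,\zeta\min[\omega(E),\omega(E/x)]$. This is admissible because $\ln\omega$ is concave in $\ln k$.

We take $S$ from the LHCb proton–lead data at $\sqrt{s}=5.02$ TeV [13]. Forward production per nucleon in lead is only about 0.65 of that in $pp$ collisions, and we assume that air is no more suppressed than lead. Here $x=m_Te^y/\sqrt s$ and $E=x\cdot1.34\cdot10^7$ GeV, so $x_1=0.02$ corresponds to $E_1=2.7\cdot10^5$ GeV.

At the midpoints of the ten $p_T$ bins, $x_1$ corresponds to

$$y=3.95,\ 3.74,\ 3.47,\ 3.23,\ 3.03,\ 2.85,\ 2.70,\ 2.56,\ 2.45,\ 2.34,$$

all within the acceptance. We read Table 2 of Ref. [13] at these points, using straight lines through neighboring bin centers in $y$. The contributions in mb are

$$17.69,\ 24.32,\ 15.15,\ 7.79,\ 3.79,\ 1.93,\ 1.06,\ 0.58,\ 0.36,\ 0.23.$$

Their sum, divided by 208, is $S_1=350\ \mu$b, with a 6% error.

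For $10^5\text{ GeV}\le E\le E_1$ we use Eq. (8) at $x=x_1E/E_1$. The same table gives $S\ge S_1$ there, since its entries rise toward smaller $y$. For $E>E_1$ we keep $x=x_1$, and (iii) gives $S(x_1,E)\ge S_1$.

Let $\omega_1=\omega(E_1/\zeta_0)$ for $\lambda=1/2$ and $\omega_1=\omega(E_1)$ for $\lambda=1$. For $E_1\le E\le10^7$ GeV, the factor $\omega$ in $\Phi_g$ is at least $\omega_1$. This follows from the concavity of $\ln\omega$ and the endpoint values $\omega(2.9\cdot10^7\text{ GeV})=0.76$ and $\omega(5\cdot10^8\text{ GeV})=0.64$. Below $E_1$ we use $d\ln\omega/d\ln k\le1/4$. Between $10^5$ and $10^7$ GeV we therefore have

$$E^2q(E)\ge\tau_0\,\omega_1H\,\min\!\big[1,(E/E_1)^{\lambda+1/4}\big],\qquad H=\frac{m_2\,\zeta_0^{2-\lambda}x_1^\lambda S_1}{C_g}.\tag{12}$$

The $\nu_e+\bar\nu_e$ flux is

$$E_\nu^3\phi_\nu(E_\nu)=B\int du\,u^2P(u)\,\big[E^2q(E)\big]_{E=E_\nu/u},\tag{13}$$

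where $P(u)$ is the normalized decay distribution. We include $D^+$ and $D_s$ through their measured ratios to $D^0$, 0.40 and 0.17 [14], which we take to apply at our kinematic points. The semileptonic branching fractions [15] then give

$$B=0.0649+0.40\cdot0.1607+0.17\cdot0.063=0.140.$$

For $P(u)$ we use the effective three-body decay of Ref. [16], with a hadronic mass of 0.67 GeV. The rest frame distribution of $\rho=2E_\nu/m_D$ is proportional to $\rho^2(0.871-\rho)^2/(1-\rho)$ for $\rho<0.871$, and $u$ is uniform on $[0,\rho]$. Elementary integration gives $\langle u^2\rangle=0.0897$, $\langle u^3\rangle=0.0397$ and $P(u)\le2.47$. We discard $u<0.1$, so that $E\le10^7$ GeV, which leaves at least 0.0888 for the second moment.

Finally, $\min(1,r^{-n})\ge1-n(1+n)^{-1-1/n}\,r$ for $r>0$, as one sees by maximizing $(1-r^{-n})/r$. We apply this with $r=uE_1/E_\nu$ and $n=\lambda+1/4$. Equations (12) and (13) become

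$$E_\nu^3\phi_\nu(E_\nu)\ge N\,(1-E_*/E_\nu),\qquad10^5\text{ GeV}\le E_\nu\le10^6\text{ GeV}.\tag{14}$$

The constants are listed in Table I. Above $2.4\cdot10^5$ GeV every parent has $E>E_1$, and the factor in parentheses may be dropped. The same bound applies to $\nu_\mu+\bar\nu_\mu$, up to muon mass effects of a few percent. Charmed baryons, bottom hadrons and charm made by secondary mesons are omitted, and can only add to the flux.

**Table I.** Inputs and constants for Eq. (14). $N$ is in GeV$^2$/(cm$^2$ s sr).

| $M$ (GeV) | $\lambda$ | $m_2$ | $C_g$ | $H$ ($\mu$b) | $\omega_1$ | $N$ | $E_*$ (GeV) |
|---|---|---|---|---|---|---|---|
| 1.3 | 1/2 | 0.066 | 0.45 | 1.47 | 0.708 | $9.5\cdot10^{-5}$ | $2.5\cdot10^4$ |
| 1.3 | 1 | 0.066 | 0.147 | 1.08 | 0.593 | $5.8\cdot10^{-5}$ | $3.5\cdot10^4$ |
| 1.3–2.6 | 1 | 0.045 | 0.172 | 0.63 | 0.593 | $3.4\cdot10^{-5}$ | $3.5\cdot10^4$ |

The effect of NLO corrections can be estimated from the rescaling factor of Ref. [1], for beam energy $E_p$ in GeV and quark energy fraction $x_E$:

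$$K=1.36+0.42\ln\ln E_p+\left(3.40+18.7E_p^{-0.43}-0.079\ln E_p\right)x_E^{1.5}.$$

At the LHCb point, $K\le2.58$ for $\xi\ge0.3$. In the atmospheric integral at $E=E_1$, $K\ge2.53$ for every $x_E$. A correction which multiplies the flux by 2.5 thus lowers the ratio $q/S$ by at most 2%. This is an estimate and not a proof, because $K$ was fitted with particular parton distributions.

## Conclusions

We have shown that the measured forward charm cross section forces a minimum prompt neutrino flux. At leading order in the projectile, and with the projectile gluon and fragmentation fixed, no choice of coupling, charm mass, small-$x$ gluon or saturation model obeying (iii) can reproduce the LHCb data and fall below Eq. (14). Earlier results, including the LHCb-normalized one of Ref. [6], apply to particular target models.

The bound also limits the crossover energy. The vertical conventional $\nu_e+\bar\nu_e$ flux of Ref. [17] approaches $E^3\phi\simeq0.13\,E^{-0.69}$. Adding $K_S$ decays [18] at their asymptotic strength, equal to that of $K_L$, raises the coefficient to 0.19. The three rows of Table I exceed this flux by $1\cdot10^5$, $2\cdot10^5$ and $3\cdot10^5$ GeV, respectively. For electron neutrinos, the dominance of charm found in Ref. [1] thus follows from collider data without a calculation of the charm cross section. We do not establish a crossover for muons or muon neutrinos.

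Our bound lies below recent central predictions, which are a few times $10^{-4}$ GeV$^2$/(cm$^2$ s sr) at these energies, and we do not claim to narrow their quoted bands. Beyond leading order, Eq. (5) requires a non-negative $w_a$, which fixed-order calculations do not guarantee, and a value of $\bar\eta_a$, which we have not computed. The numbers in Table I inherit the errors of the data and of the projectile gluon. They also refer to the broken power law. A mixed cosmic ray composition would lower them and could raise the crossover energies.

The remaining QCD inputs are the mean fragmentation fraction and the projectile gluon at moderate and large $x$. The last row of Table I can be strengthened by taking $m_2$ and $C_g$ directly from evolved parton distributions. A forward charm measurement in proton–oxygen collisions would remove the need to use lead in place of air.
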